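\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{clai}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
\newcommand{\sG}{\mathsf G}

\title[AMUC without power type renorming]{Asymptotic midpoint uniform convexity has neither a power type renorming theorem nor a diamond characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B04, 46B20, 46B85}
\keywords{asymptotic midpoint uniform convexity, renorming, Daugavet property, countably branching diamonds, midpoint local uniform rotundity}

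\begin{document}

\begin{abstract}
Baudier proved that an asymptotically midpoint uniformly convex (AMUC) space need not have an asymptotically uniformly convex (AUC) renorming, and OpenAI found a reflexive example. It is shown here that every separable infinite-dimensional AMUC space $Z$ embeds isometrically into an AMUC space on which no equivalent norm is AUC and no equivalent norm has an essentially better midpoint modulus than $Z$. The larger space can be taken with the Daugavet property or, if $Z$ is reflexive, reflexive. In particular, a reflexive AMUC space need not have an AMUC renorming of power type. The same construction gives a reflexive space with no AMUC renorming that does not contain the countably branching diamonds uniformly. More generally, it shows that no family of bounded uniformly discrete test spaces characterizes AUC or AMUC renormability. Finally, it gives a Daugavet space with linear midpoint modulus that is midpoint locally uniformly rotund, which settles a problem recorded by Dantas, Kaasik and Perreau.
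\end{abstract}
\maketitle

\textbf{AI Disclosure:} This note and its proofs were written by an AI model. They have not been checked by a human reader.

\section{Introduction}

All spaces are real. For an infinite-dimensional Banach space $X$, let $\cof(X)$ be the family of its closed subspaces of finite codimension, and for $t>0$ put
\[
 \overline\delta_X(t):=\inf_{x\in S_X}\sup_{Y\in\cof(X)}\inf_{y\in S_Y}\norm{x+ty}-1,
 \qquad
 \tilde\delta_X(t):=\inf_{x\in S_X}\sup_{Y\in\cof(X)}\inf_{y\in S_Y}\max_{\pm}\norm{x\pm ty}-1.
\]
The norm is \emph{asymptotically uniformly convex} (AUC) when the first function is everywhere positive, and \emph{asymptotically midpoint uniformly convex} (AMUC) when the second one is. It is AMUC \emph{of power type $p$} when $\tilde\delta_X(t)\ge ct^p$ on $(0,1]$ for some $c>0$.

The midpoint notion is due to Dilworth, Kutzarova, Randrianarivony, Revalski and Zhivkov \cite{Detal}, who asked whether the two properties agree up to renorming. Baudier \cite{Baudier} showed that they do not. His theorem states that a subspace of $L_1$ is AMUC, in fact of power type $1$, as soon as its unit ball is relatively compact in measure. This applies to the Daugavet space that Kadets and Werner \cite{KW} obtained from a construction of Bourgain and Rosenthal \cite{BR}, and Daugavet spaces have no AUC renorming. A series of preprints by OpenAI then computed the exact moduli of that space \cite{OAI4} and supplied further examples \cite{OAI1,OAIrest}. The space of \cite{OAI1} is reflexive, is AMUC of power type $2$, and has no AUC renorming.

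These results compare AMUC with AUC. One may also ask whether AMUC has an isomorphic theory of its own, and the classical theory suggests two tests. The first is self-improvement. Uniformly convex spaces \cite{Pisier} and separable reflexive AUC spaces \cite{KOS} can be renormed so that the relevant modulus has power type. It will be shown that AMUC fails this test, even for reflexive spaces: the midpoint moduli of all equivalent norms on an AMUC space can be forced to decay faster than any prescribed function. At the other end of the scale, the exponent $2$ of \cite{OAI1} will be lowered to an arbitrary $p>1$, which is the full range available to reflexive spaces.

The second test is metric. A space has a uniformly convex renorming exactly when the binary diamonds do not embed into it with uniformly bounded distortion \cite{JS}. The countably branching diamonds do not embed uniformly into an AMUC space \cite[Theorem 4.1]{Baudieretal}, and their exclusion characterizes AUC renormability among reflexive spaces with an unconditional asymptotic structure \cite{Baudieretal}. The example of \cite{OAI1} shows that the last hypothesis is needed. Being AMUC, however, that example leaves two possibilities open: the diamonds might characterize AMUC renormability, and other graphs might characterize AUC renormability. The first is ruled out below, and so is the second for graphs of finite diameter.

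The construction also has an isometric application. Recall from \cite{KSSW} that $X$ has the \emph{Daugavet property} if and only if for all $x\in S_X$, $x^*\in S_{X^*}$ and $\vep>0$ there is $y\in S_X$ with $x^*(y)>1-\vep$ and $\norm{x+y}>2-\vep$. A norm is \emph{midpoint locally uniformly rotund} (MLUR) if $\norm{x}=1$ and $\norm{x\pm h_k}\to1$ force $h_k\to0$. Dantas, Kaasik and Perreau \cite{DKP} recently produced the first strictly convex Banach space with the Daugavet property. Their norm is not MLUR, and they record the existence of an MLUR Daugavet space as an open problem. Such a space is constructed here, with a linear midpoint modulus like that of Baudier's example.

Several ingredients are borrowed. Enlarging a space step by step, each step being far more accurate than the previous ones, is the scheme of \cite{BR,KW}. The use of the Mazur map to show that the ball of $\ell_s$ approaches the ball of $\ell_1$ in the Gromov--Hausdorff distance comes from Kalton and Ostrovskii \cite{KO}. The norm used at each step is a convex substitute for the twisted sum quasi-norm of Kalton and Peck \cite{KP}. Reflexivity is obtained by summing the finite stages, as in \cite{OAI1}, and the obstruction to AUC renorming is a form of the bounded tree argument used there.

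The next section states the results and replaces compactness in measure by a metric criterion, of which the theorem of \cite{Baudier} is a special case. The last section contains the construction.

\section{Asymptotic midpoint uniform convexity and approximate isometries}

The main theorem converts the midpoint modulus of one given norm into an obstruction for all equivalent norms on a larger space.

\begin{theo}\label{thm:main}
Let $Z$ be a separable infinite-dimensional Banach space. There are a separable Banach space $\sD$ with the Daugavet property and a separable Banach space $\sR$, reflexive whenever $Z$ is, such that each $E\in\{\sD,\sR\}$ contains $Z$ isometrically and satisfies the following.
\begin{enumerate}[\rm(i)]
\item If $N$ is a norm on $E$ with $K^{-1}\norm{\cdot}\le N\le\norm{\cdot}$, then
\[
 \overline\delta_{(E,N)}(1/K)=0\qquad\text{and}\qquad \tilde\delta_{(E,N)}(t/K)\le\tilde\delta_Z(t)\quad\text{for all }t>0.
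\]
\item If $Z$ is AMUC, then so is $E$. If $Z$ is AMUC of power type $r$ and $p>r$ is given in advance, then $E$ can be made AMUC of power type $p$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
\begin{enumerate}[\rm(a)]
\item Let $\varphi\colon(0,1]\to(0,\infty)$ be nondecreasing. There is a separable reflexive AMUC space $E$ on which every equivalent norm $N$ satisfies $\tilde\delta_{(E,N)}(t)\le\varphi(t)$ for all small $t$. For $\varphi(t)=e^{-1/t}$, this space has no AMUC renorming of any power type. The same holds with the Daugavet property in place of reflexivity.
\item For every $p>1$ there is a separable reflexive space that is AMUC of power type $p$ and has no AUC renorming.
\end{enumerate}
\end{coro}

Write $c_X(\Gamma)$ for the infimum of the distortions of bi-Lipschitz embeddings of a metric space $\Gamma$ into $X$. A family $\mathcal M$ \emph{embeds uniformly} into $X$ if $\sup_{\Gamma\in\mathcal M}c_X(\Gamma)<\infty$. Let
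\[
 \sG:=\Big(\sum_{s\in\mathbb Q\cap(1,2]}\ell_2(\ell_s(\ell_2))\Big)_{\ell_2}.
\]
This space is separable and reflexive. It is AUC because vectors with disjoint supports in its natural basis satisfy $\norm{x+y}^2\ge\norm{x}^2+\norm{y}^2$.

\begin{theo}\label{thm:test}
Let $\mathcal M$ be a family of metric spaces, each bounded and uniformly discrete, that does not embed uniformly into $\sG$. Then there is a separable reflexive space with no AMUC renorming into which $\mathcal M$ does not embed uniformly. The same holds with the Daugavet property in place of reflexivity.
\end{theo}

By \cite[Theorem 4.1]{Baudieretal}, the countably branching diamonds satisfy the hypothesis. So would any family of bounded uniformly discrete spaces whose failure to embed uniformly characterized AUC renormability, or AMUC renormability, among separable reflexive spaces. Hence no such characterizing family exists.

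\begin{theo}\label{thm:mlur}
There is a separable MLUR Banach space $\sD$ with the Daugavet property such that $\tilde\delta_{\sD}(t)\ge t/192$ for $0<t\le1$.
\end{theo}

It is convenient to work with an averaged form of the spiders of \cite{BLP}. For a convex function $\psi$ on a normed space $X$, put
\[
 \Delta_\psi(x,h):=\tfrac12\big(\psi(x+h)+\psi(x-h)\big)-\psi(x),
\]
and drop the subscript when $\psi$ is the norm. As a function of $h$, this is convex, even, and zero at the origin. In particular,
\begin{equation}\label{eq:Delta}
 0\le\Delta(x,ch)\le c\Delta(x,h)\quad(0\le c\le1),\qquad \Delta(x,h)\le\norm{h}\le\norm{x}+\Delta(x,h),
\end{equation}
the last two estimates being instances of the triangle inequality. Fix a free ultrafilter $\cU$ on $\mathbb N$, and define a seminorm on bounded sequences $h=(h_k)$ by
\[
 \alpha(h):=\lim_{k,\cU}\lim_{l,\cU}\norm{h_k-h_l}\le2\lim_{\cU}\norm{h_k}.
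\]
For $0<t\le1$, let $\mu_X(t)$ be the largest number in $[0,t]$ such that
\[
 \norm{x}\le1\ \text{ and }\ \alpha(h)\ge t\quad\Longrightarrow\quad\lim_{\cU}\Delta(x,h_k)\ge\mu_X(t).
\]
The function $\mu_X$ is nondecreasing. It can only increase on passing to a subspace, and it is unchanged on passing to a dense subspace. If $X$ is finite-dimensional, then $\mu_X(t)=t$. The following comparison is a variant of \cite[Theorem 2.1]{Detal} and \cite[Proposition 6.16]{BLP}.

\begin{clai}\label{cl:compare}
If $X$ is an infinite-dimensional Banach space, then $\frac12\tilde\delta_X(t/2)\le\mu_X(t)\le\tilde\delta_X(t)$ for $0<t\le1$.
\end{clai}

\begin{proof}
If $\delta>\tilde\delta_X(t)$, there is $x\in S_X$ such that every $Y\in\cof(X)$ contains a unit vector $y$ with $\Delta(x,ty)<\delta$. Choose such vectors $y_k$ successively, each in the kernels of norming functionals of its predecessors. They are $1$-separated, so $\mu_X(t)\le\delta$.

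For the other inequality, note that $\tilde\delta_X(t/2)\le t/2$. It thus suffices to prove $\tilde\delta_X(t/2)\le2\delta$ whenever $\norm{x}\le1$, $\alpha(h)\ge t$ and $\lim_\cU\Delta(x,h_k)<\delta'<\delta$. If $x=0$, then $\delta>t/2$ and we are done. Otherwise, let $Y\in\cof(X)$ lie in the kernel of a norming functional of $x$. The images of the $h_k$ in $X/Y$ converge along $\cU$. Hence, for every $\gamma>0$, some $v=\frac12(h_k-h_l)$ satisfies
\[
 \norm{v}>t/2-\gamma,\qquad\operatorname{dist}(v,Y)<\gamma,\qquad\Delta(x,v)<\delta'.
\]
Taking $\gamma$ small and rescaling gives $y\in S_Y$ with $\Delta(x,\frac t2y)<\delta$. By \eqref{eq:Delta} and homogeneity, $\Delta(x/\norm{x},\frac t2y)<\delta$. Both vectors $x/\norm{x}\pm\frac t2y$ have norm at least $1$, so both have norm at most $1+2\delta$.
\end{proof}

A map $f$ is an \emph{$\vep$-isometry} if it changes all distances by at most $\vep$. No continuity is required.

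\begin{prop}\label{prop:GH}
Let $X$ and $W$ be normed spaces, and suppose that there is an $\vep$-isometry $f\colon B_X\to W$. Then $\mu_X(t)\ge\mu_W(t/4)-3\vep$ for $0<t\le1$.
\end{prop}

\begin{proof}
Let $\norm{x}\le1$, $\alpha(h)\ge t$ and $\delta=\lim_\cU\Delta(x,h_k)$. We may assume that $\delta<1$ and $\vep\le t/4$, and then, by \eqref{eq:Delta}, that $\norm{h_k}\le2$ for all $k$. Put
\[
 a=f(x/2),\qquad b=f(-x/2),\qquad x'=\tfrac12(a-b),\qquad h_k'=f(h_k/2)-\tfrac12(a+b).
\]
Then $\norm{x'\pm h'_k}\le\frac12\norm{x\pm h_k}+\vep$, and $\norm{x'}$ is within $\vep/2$ of $\frac12\norm{x}$. In particular $\norm{x'}\le1$. Since $\alpha(h')\ge t/2-\vep\ge t/4$, we obtain $\mu_W(t/4)\le\frac12(\delta+3\vep)$.
\end{proof}

Direct sums are handled by the next claim. Its asymmetric form will be needed in Section \ref{sec:construction}.

\begin{clai}\label{cl:sum}
Let $1\le s\le2$, and let $Q=(\sum_{i\in I}Z_i)_{\ell_s}$ be a countable sum with $\mu_{Z_i}\ge\rho\ge0$ for all $i$. Given $z_i^*\in B_{Z_i^*}$, consider the convex function
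\[
 \psi(q)=\Big(\sum_i\big(\norm{q_i}-z_i^*(q_i)\big)^s\Big)^{1/s}.
\]
If $\norm{q}\le1$ and $\alpha(w)\ge t$, where $0<t\le1$, then $\lim_\cU\Delta_\psi(q,w_k)\ge\rho(t/2)^s/24$. In particular, $\mu_Q(t)\ge\rho(t/2)^s/24$.
\end{clai}

\begin{proof}
Let $\tau=t/2$. We may assume that $\rho(\tau)>0$, and we put $L=2\tau/\rho(\tau)\ge2$. Every $z\in Z_i$ and every bounded sequence $h$ in $Z_i$ satisfy
\begin{equation}\label{eq:linear}
 \alpha(h)\le\tau\norm{z}+L\lim_\cU\Delta(z,h_k).
\end{equation}
This is clear if $z=0$ or $\alpha(h)\le\tau\norm{z}$. Otherwise $c=\tau\norm{z}/\alpha(h)$ lies in $(0,1)$, and \eqref{eq:linear} follows from
\[
 \norm{z}\rho(\tau)\le\lim_\cU\Delta(z,ch_k)\le c\lim_\cU\Delta(z,h_k).
\]

Let $d_k=(\Delta(q_i,w_{k,i}))_{i\in I}$, and let $F\subset I$ be finite. Apply \eqref{eq:linear} to each coordinate in $F$. On the complement, \eqref{eq:Delta} gives
$\alpha(w1_{F^c})\le2\norm{q1_{F^c}}+L\lim_\cU\norm{d_k1_{F^c}}_s$. Combining these finitely many estimates by Minkowski's inequality yields
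\[
 t\le\tau+2\norm{q1_{F^c}}+L\lim_\cU\norm{d_k}_s.
\]
As $F$ is arbitrary, $\lim_\cU\norm{d_k}_s\ge b:=\rho(\tau)/2$. The terms $z_i^*(w_{k,i})$ cancel on averaging over the sign, so
\[
 \tfrac12\big(\psi(q+w_k)+\psi(q-w_k)\big)\ge\Big(\sum_i\big(\norm{q_i}-z_i^*(q_i)+d_{k,i}\big)^s\Big)^{1/s}\ge\big(\psi(q)^s+\norm{d_k}_s^s\big)^{1/s}.
\]
Finally, $\psi(q)\le2$ and $b\le1$, so the mean value theorem gives
\[
 (\psi(q)^s+b^s)^{1/s}-\psi(q)\ge\frac{b^s}{s3^{s-1}}\ge\frac{\rho(\tau)^s}{24}.\qedhere
\]
\end{proof}

Proposition \ref{prop:GH} and Claim \ref{cl:sum} have the following consequence. If, for every $\vep>0$, there is an $\vep$-isometry from $B_X$ into a countable $\ell_1$-sum of finite-dimensional spaces, then
\begin{equation}\label{eq:192}
 \mu_X(t)\ge t/192\qquad(0<t\le1).
\end{equation}
This contains the theorem of \cite{Baudier}. Indeed, let $X\subset L_1[0,1]$ have a unit ball that is relatively compact in measure. For $m\in\mathbb Z$ put $\tau_m(a)=\int_0^a1_{[m,m+1]}$, so that $\sum_m|\tau_m(a)-\tau_m(b)|=|a-b|$. By bounded convergence, the set $\{\tau_m\circ f:f\in B_X\}$ is relatively compact in norm. Some conditional expectation $\mathbb E_m$ onto a finite algebra therefore moves its points by at most $2^{-|m|}\vep/6$, and $f\mapsto(\mathbb E_m(\tau_m\circ f))_m$ is an $\vep$-isometry of the required kind.

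\section{Twisted extensions and obstructions to renorming}\label{sec:construction}

The aim is to extend a space so that the extension is metrically close to an $\ell_1$-sum, while prescribed old vectors become weak limits of vectors lying in new copies of $Z$.

Call a map $F$ between normed spaces \emph{$\vep$-tight} if it is odd and, for all $x$ and $x'$,
\[
 \norm{Fx}\le\norm{x},\qquad\big|\norm{Fx-Fx'}-\norm{x-x'}\big|\le\vep(\norm{x}+\norm{x'}).
\]
Such a map is a $2\vep$-isometry on the unit ball. The constants add under composition, and $\vep$-tight maps acting coordinatewise on an $\ell_1$-sum or an $\ell_2$-sum define an $\vep$-tight map.

Fix a Banach space $Z$, a nonempty countable set $I$, and $1<s\le2$. Put $\eta=1-1/s$ and $Q=\ell_s(I;Z)$. The homogeneous Mazur map $M\colon Q\to\ell_1(I;Z)$ is given by $M0=0$ and $(Mq)_i=(\norm{q_i}/\norm{q})^{s-1}q_i$. It is an odd, norm-preserving bijection. The next estimate is a vector-valued form of the observation of \cite{KO} mentioned in the introduction.

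\begin{clai}\label{cl:mazur}
For all $q,q'\in Q$, $\norm{M(q-q')-Mq+Mq'}\le6\eta(\norm{q}+\norm{q'})$. In particular, $M^{-1}$ is $6\eta$-tight.
\end{clai}

\begin{proof}
Assume that $\norm{q}+\norm{q'}=1$ and put $a_i=\norm{q_i}+\norm{q_i'}$, so that $\sum a_i^s\le1$. Young's inequality gives $\theta-\theta^s\le\eta$ for $\theta\in[0,1]$. Let $v$ be one of $q$, $q'$, $q-q'$, and write $\norm{v_i}=\theta_ia_i$ with $\theta_i\in[0,1]$. Comparing both terms on the left with $\norm{v_i}^{s-1}v_i$, we get
\[
 \sum_i\norm{(Mv)_i-a_i^{s-1}v_i}\le(\norm{v}-\norm{v}^s)+\sum_ia_i^s(\theta_i-\theta_i^s)\le2\eta.
\]
The claim follows because $v\mapsto(a_i^{s-1}v_i)_i$ is linear.
\end{proof}

Now let $Y$ be a Banach space and let $T_i\colon Z\to Y$, $i\in I$, be linear contractions. They define a contraction $T\colon\ell_1(I;Z)\to Y$ by $Tv=\sum T_iv_i$. Let $\Lambda$ be the set of nonnegative elements of the unit ball of $\ell_{1/\eta}(I)$, and write $\lambda q=(\lambda_iq_i)_i$. On $Y\oplus Q$ define
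\begin{equation}\label{eq:A1}
 A(y,q):=\sup_{\lambda\in\Lambda}\big(\norm{y-T(\lambda q)}+\norm{\lambda q}_1\big),
 \qquad
 \norm{(y,q)}:=\big(A(y,q)^2+\eta^2\norm{q}^2\big)^{1/2}.
\end{equation}
Both are norms, and
\begin{equation}\label{eq:equiv}
 \max\{\norm{y},\norm{q}\}\le A(y,q)\le\norm{(y,q)}\le\norm{y}+3\norm{q}.
\end{equation}
Denote by $Y^+$ the Banach space $(Y\oplus Q,\norm{\cdot})$. It contains $Y=Y\oplus0$ isometrically. Writing the norm of $Y$ as a supremum over $B_{Y^*}$ and exchanging the suprema gives a second formula for $A$:
\begin{equation}\label{eq:A2}
 A(y,q)=\sup_{y^*\in B_{Y^*}}\big(y^*(y)+\psi_{y^*}(q)\big),\qquad
 \psi_{y^*}(q):=\Big(\sum_i\big(\norm{q_i}-y^*(T_iq_i)\big)^s\Big)^{1/s}.
\end{equation}
Define $J_i\colon Z\to Y^+$ by $J_iz=(T_iz,ze_i)$, where $ze_i\in Q$ has $z$ in coordinate $i$ and zero elsewhere.

\begin{clai}\label{cl:step}
The space $Y^+$ has the following properties.
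\begin{enumerate}[\rm(a)]
\item For $y\in Y$, $z\in Z$ and $i\in I$, we have $\norm{J_iz}=\sqrt{1+\eta^2}\,\norm{z}$ and $\norm{y+J_iz}\ge\norm{y}+\norm{z}$.
\item If $T_i=P$ for $m$ indices $i$, the average of the corresponding vectors $J_iz$ is within $3m^{-\eta}\norm{z}$ of $Pz$. If $T_i=P$ for infinitely many indices, then $J_iz\to Pz$ weakly along them.
\item The map $F\colon Y^+\to Y\oplus_1\ell_1(I;Z)$ given by $F(y,q)=(y-TMq,Mq)$ is $15\eta$-tight.
\item For $0<t\le1$, we have $\mu_{Y^+}(t)\ge\frac12\min\{\mu_Y(t/2),\ \mu_Z(t/16)^s/24\}$.
\end{enumerate}
\end{clai}

\begin{proof}
Part (a) follows from
\[
 A(y+J_iz)=\sup_{0\le\lambda\le1}\big(\norm{y+(1-\lambda)T_iz}+\lambda\norm{z}\big).
\]
Part (b) follows from \eqref{eq:equiv} and $J_iz-Pz=(0,ze_i)$.

\smallskip
(c) Let $x=(y,q)$. For $q\ne0$, the choice $\lambda_i=(\norm{q_i}/\norm{q})^{s-1}$ in \eqref{eq:A1} shows that $\norm{Fx}\le A(x)\le\norm{x}$, and this is trivial for $q=0$. For a reverse estimate, suppose that $\norm{q}=1$ and fix $y^*\in B_{Y^*}$. Write $\norm{q_i}-y^*(T_iq_i)=g_i\norm{q_i}$ with $g_i\in[0,2]$, and set
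\[
 \bar g=\sum_i\norm{q_i}^sg_i=1-y^*(TMq).
\]
Since $g_i^s\le2^{s-1}g_i$, we have $\psi_{y^*}(q)\le2^\eta\bar g^{1-\eta}\le2\eta+\bar g$. By \eqref{eq:A2} and homogeneity, $A(x)\le\norm{Fx}+2\eta\norm{q}$ for all $x$. Hence
\[
 (1-3\eta)\norm{x}\le\norm{Fx}\le\norm{x}.
\]
Claim \ref{cl:mazur} and \eqref{eq:equiv} give $\norm{F(x-x')-Fx+Fx'}\le12\eta(\norm{x}+\norm{x'})$, and (c) follows.

\smallskip
(d) Let $x=(y,q)$ have norm at most $1$, and let $h_k=(v_k,w_k)$ satisfy $\alpha(h)\ge t$. By \eqref{eq:equiv}, $\alpha(v)+3\alpha(w)\ge t$. For all $y^*\in B_{Y^*}$ and $\lambda\in\Lambda$, formulas \eqref{eq:A2} and \eqref{eq:A1} give
\begin{align}
 A(x)+\Delta_A(x,h_k)&\ge y^*(y)+\psi_{y^*}(q)+\Delta_{\psi_{y^*}}(q,w_k),\label{eq:first}\\
 A(x)+\Delta_A(x,h_k)&\ge\norm{y-T(\lambda q)}+\norm{\lambda q}_1+\Delta\big(y-T(\lambda q),v_k-T(\lambda w_k)\big).\label{eq:second}
\end{align}
If $\alpha(w)\ge t/8$, take the limit in \eqref{eq:first}, apply Claim \ref{cl:sum}, and then take the supremum over $y^*$. The result is $\lim_\cU\Delta_A(x,h_k)\ge\mu_Z(t/16)^s/24$. If $\alpha(w)<t/8$, then every $\lambda$ satisfies
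\[
 \alpha\big((v_k-T(\lambda w_k))_k\big)\ge\alpha(v)-\alpha(w)\ge t/2\qquad\text{and}\qquad\norm{y-T(\lambda q)}\le1,
\]
so \eqref{eq:second} gives $\lim_\cU\Delta_A(x,h_k)\ge\mu_Y(t/2)$ in the same way. To return to the norm of $Y^+$, use the triangle inequality in the Euclidean plane and $A(x)\ge\eta\norm{q}$:
\[
 \norm{x}+\Delta(x,h_k)\ge\big((A(x)+\Delta_A(x,h_k))^2+\eta^2\norm{q}^2\big)^{1/2}\ge\norm{x}+\tfrac12\Delta_A(x,h_k).\qedhere
\]
\end{proof}

This extension will now be iterated. Let $Z\ne\{0\}$ be separable. A \emph{tower} over $Z$ is a chain $X_0=Z$, $X_n=X_{n-1}^+$, in which step $n$ uses a rational number $\eta_n=1-1/s_n$ and contractions $T_i\colon Z\to X_{n-1}$, $i\in I_n$. We always require $0<\eta_1\le\frac12$ and $0<\eta_{n+1}\le\eta_n/2$. Put
\[
 X_\infty=\bigcup_nX_n,\qquad\sD=\text{the completion of }X_\infty,\qquad\sR=\Big(\sum_nX_n\Big)_{\ell_{s_1}},\qquad\vep_n=15\sum_{j>n}\eta_j.
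\]
Both $\sD$ and $\sR$ are separable and contain every $X_n$ isometrically. By \eqref{eq:equiv}, $X_n$ is isomorphic to $Z\oplus\ell_{s_1}(I_1;Z)\oplus\dots\oplus\ell_{s_n}(I_n;Z)$, so $\sR$ is reflexive if $Z$ is.

Given $x\in X_m$ with $m>n$, apply the map $F$ of step $m$, then apply the map $F$ of step $m-1$ to the first component, and continue down to step $n+1$. Since each $F$ fixes the preceding space, the result does not depend on $m$. By Claim \ref{cl:step}(c), this defines an $\vep_n$-tight map
\begin{equation}\label{eq:Theta}
 \Theta_n\colon X_\infty\to V_n:=X_n\oplus_1\ell_1(Z),\qquad\text{with }\Theta_nx=(x,0)\text{ for }x\in X_n.
\end{equation}
The order of the choices matters. \emph{After $X_n$ has been built, $n\ge1$, we may impose any positive upper bound $\theta_n$ on $\vep_n$.} It suffices to take $\eta_j\le2^{-j}\theta_n/15$ for $j>n$, and this puts only finitely many conditions on each $\eta_j$.

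Call a tower \emph{full} if, at each step $n$, the family $(T_i)_{i\in I_n}$ lists infinitely often each operator $z\mapsto z^*(z)u$, where $u$ runs through a countable dense subset of $S_{X_{n-1}}$ and $z^*$ through a countable symmetric $1$-norming subset of $S_{Z^*}$. In a full tower,
\begin{equation}\label{eq:dense}
 S_{X_{n-1}}\subset\overline{\{T_iz:i\in I_n\}}\qquad\text{for every }z\in S_Z.
\end{equation}
By Claim \ref{cl:step}(b), full towers therefore satisfy the hypothesis of the next claim.

\begin{clai}\label{cl:daugavet}
Suppose that, for some $z\in S_Z$ and every $n$, each point of $S_{X_{n-1}}$ is within $4/n$ of $\operatorname{conv}\{J_iz:i\in I_n\}$. Then $\sD$ has the Daugavet property.
\end{clai}

\begin{proof}
Let $x\in S_{\sD}$ and $x^*\in S_{\sD^*}$. Choose $x_n,u_n\in S_{X_{n-1}}$ with $x_n\to x$ and $x^*(u_n)\to1$. By hypothesis, some $y_n=J_iz$ with $i\in I_n$ satisfies $x^*(y_n)\ge x^*(u_n)-5/n$. Claim \ref{cl:step}(a) gives $\norm{y_n}\to1$ and $\norm{x_n+y_n}\ge2$. For large $n$, the vectors $y_n/\norm{y_n}$ verify the criterion recalled in the introduction.
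\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove that (i) holds for every full tower over $Z$. Fix $\gamma>0$. Choose $j_0$ with $\eta_{j_0}\le\gamma$, and then $n$ with $(1+\gamma)^{n-j_0}>K$. In an isometric copy of $X_n$ inside $E$, the numbers $b_j=\sup\{N(x):x\in B_{X_j}\}$, $j\le n$, all lie in $[1/K,1]$. Hence $b_j\le(1+\gamma)b_{j-1}$ for some $j\in(j_0,n]$. With $b=b_{j-1}$, Claim \ref{cl:step}(a) gives
\begin{equation}\label{eq:upper}
 N(J_iz)\le(1+\gamma)^2b\norm{z}\qquad(i\in I_j,\ z\in Z).
\end{equation}
Given $t>0$ and $\delta>\tilde\delta_Z(t)$, choose $z_0\in S_Z$ such that every member of $\cof(Z)$ contains a unit vector $z$ with $\max_\pm\norm{z_0\pm tz}<1+\delta$. By \eqref{eq:dense}, one of the operators $P$ listed at step $j$ satisfies $N(Pz_0)>b/(1+\gamma)$. From now on, $i$ runs through the infinitely many indices in $I_j$ with $T_i=P$.

\smallskip
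Put $x=Pz_0/N(Pz_0)$ and $w_i=(J_iz_0-Pz_0)/N(Pz_0)$. The sequence $(w_i)$ is weakly null, $N(w_i)\ge1/K$ by \eqref{eq:equiv}, and $N(x+w_i)\le(1+\gamma)^3$ by \eqref{eq:upper}. By convexity, the last bound persists when $w_i$ is scaled down to $N$-norm $1/K$. The distance from a weakly null sequence to any member of $\cof(E)$ tends to zero. Therefore
\[
 \overline\delta_{(E,N)}(1/K)\le(1+\gamma)^3-1.
\]

Next, weak lower semicontinuity provides an index $i$ with $c:=N(J_iz_0)>b/(1+\gamma)$. Put $x'=J_iz_0/c$ and let $H\in\cof(E)$. Since $J_i^{-1}(H)\in\cof(Z)$, it contains a unit vector $z$ as above. The vector $w=tJ_iz/c$ belongs to $H$. Moreover $N(w)\ge t/K$, because $c\le\norm{J_iz_0}=\norm{J_iz}\le KN(J_iz)$. By \eqref{eq:upper}, $N(x'\pm w)\le(1+\gamma)^3(1+\delta)$. Scaling $w$ down as before, we get
\[
 \tilde\delta_{(E,N)}(t/K)\le(1+\gamma)^3(1+\delta)-1.
\]
Letting $\gamma\to0$ and $\delta\to\tilde\delta_Z(t)$ proves (i).

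\smallskip
For (ii), let $\rho=\mu_Z$, which is positive by Claim \ref{cl:compare}, and write $s=s_1$. Since $\rho\le1$ and $s_n\le s$, Claim \ref{cl:step}(d) and induction give
\[
 \mu_{X_n}(t)\ge48^{-n}\rho(48^{-n}t)^s.
\]
Put $\kappa_n=48^{-n-1}$. Claim \ref{cl:sum}, applied to the $\ell_1$-sum $V_n$, gives $\mu_{V_n}(t/4)\ge2\kappa_n\rho(\kappa_nt)^s$. By \eqref{eq:Theta} and Proposition \ref{prop:GH},
\[
 \mu_{\sD}(t)\ge2\kappa_n\rho(\kappa_nt)^s-6\vep_n\qquad(n\ge1,\ 0<t\le1).
\]
Let $t_n=\kappa_n^{1/(s-1)}$, and build the full tower so that $6\vep_n\le\kappa_n\rho(\kappa_nt_{n+1})^s$ for $n\ge1$. For $t_{n+1}\le t\le t_n$ we have $\kappa_n\ge t^{s-1}$, and hence
\[
 \mu_{\sD}(t)\ge\kappa_n\rho(\kappa_nt)^s\ge t^{s-1}\rho(t^s)^s.
\]
These intervals cover $(0,t_1]$, so $\mu_{\sD}$ is positive. Each $X_n$ is a subspace of $\sD$, so Claim \ref{cl:sum} gives $\mu_{\sR}(t)\ge\mu_{\sD}(t/2)^s/24$. By Claim \ref{cl:compare}, both spaces are AMUC. If $Z$ is AMUC of power type $r$, the same estimates show that both are AMUC of power type $s(s-1+rs^2)$. This is less than $p$ when $s_1$ is chosen close enough to $1$.
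\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (b), take $Z=\ell_r$ with $1<r<p$. For (a), choose positive numbers $\beta_k$ with $\sum_{k\ge1}\beta_k=1$ and $k\beta_k\le2^{-k}\varphi(k^{-2})$ for $k\ge2$. Put
\[
 \Phi(a,b)=\sum_{k\ge1}\beta_k\max\{a,kb\}\qquad(a,b\ge0),
\]
and let $Z=\bR\oplus\ell_2$ with the norm $\norm{(a,w)}=\Phi(|a|,\norm{w}_2)$. This space is reflexive. The function $\Phi$ is continuous and strictly increasing in $b$. By compactness, for each $\tau>0$ the quantity $\Phi(a,\sqrt{b^2+\tau^2})-1$ has a positive minimum on $\{\Phi=1\}$. Using the subspace $0\oplus w^\perp$ at the point $(a,w)$, we see that $Z$ is AUC, hence AMUC. On the other hand, the point $(1,0)$ and the subspaces of $0\oplus\ell_2$ show that
\[
 \tilde\delta_Z(t)\le\sum_{k>1/t}k\beta_k\le\varphi(t^2)\qquad(0<t\le1).
\]
Let $E$ be either space given by Theorem \ref{thm:main}. After scaling, every equivalent norm $N$ on $E$ is as in (i) for some $K$. Then $\tilde\delta_{(E,N)}(t)\le\varphi(K^2t^2)\le\varphi(t)$ for $t\le K^{-2}$.
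\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
We may assume that each $\Gamma\in\mathcal M$ has at least two points. Let $a(\Gamma)<\infty$ be its diameter divided by the infimum of its nonzero distances.

\begin{clai}\label{cl:distortion}
If $c_X(\Gamma)<K$ and there is an $\vep$-tight map $X\to W$ with $\vep\le1/(4Ka(\Gamma))$, then $c_W(\Gamma)\le3K$.
\end{clai}

To see this, translate and dilate a copy of $\Gamma$ in $X$ of distortion less than $K$ so that it contains $0$ and has diameter $1$. Its nonzero distances are then at least $1/(Ka(\Gamma))\ge4\vep$. The tight map changes them by at most $2\vep$, hence by factors in $[\frac12,\frac32]$.

\smallskip
Let $W=\sG\oplus_2\ell_2(\ell_1(\ell_2))$. Applying inverse Mazur maps coordinatewise in the second summand, Claim \ref{cl:mazur} gives an $\vep$-tight map from $W$ into $\sG\oplus_2\sG$ for every $\vep>0$. The latter space is isometric to $\sG$. By Claim \ref{cl:distortion}, $\mathcal M$ does not embed uniformly into $W$.

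Build a full tower over $Z=\bR\oplus_\infty\ell_2$ with $s_1=2$, as follows. Suppose that $X_n$ has been constructed. Since $Z$ is isomorphic to $\ell_2$ and the $s_j$ are rational, $\ell_2(V_n)$ is isomorphic to a subspace of $W$. We can therefore choose $\Gamma_n\in\mathcal M$ with $c_{\ell_2(V_n)}(\Gamma_n)>3n$, and we impose the bound $\vep_n\le1/(4na(\Gamma_n))$.

Acting coordinatewise, $\Theta_n$ defines an $\vep_n$-tight map from $\ell_2(X_\infty)$ into $\ell_2(V_n)$. Claim \ref{cl:distortion} then forces $c_{\ell_2(X_\infty)}(\Gamma_n)\ge n$. Since $\Gamma_n$ is uniformly discrete and $\ell_2(X_\infty)$ is dense in $\ell_2(\sD)$, also $c_{\ell_2(\sD)}(\Gamma_n)\ge n$. Both the reflexive space $\sR$ and the Daugavet space $\sD$ are subspaces of $\ell_2(\sD)$, so $\mathcal M$ embeds uniformly into neither. Finally, $\tilde\delta_Z(1)=0$, as the point $(1,0)$ shows. Theorem \ref{thm:main}(i) was proved for every full tower, so neither space has an AMUC renorming.
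\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mlur}]
This time take $Z=\bR$ and finite index sets. Given $X_{n-1}$ and $\eta_n$, choose $m$ with $m^{-\eta_n}\le1/n$. List $m$ times each operator $z\mapsto zu$, where $u$ runs through a finite $1/n$-net of $S_{X_{n-1}}$. All the $X_n$ are finite-dimensional. By Claims \ref{cl:step}(b) and \ref{cl:daugavet}, $\sD$ has the Daugavet property. Each $V_n$ is an $\ell_1$-sum of finite-dimensional spaces, so \eqref{eq:Theta}, \eqref{eq:192} and Claim \ref{cl:compare} give $\tilde\delta_{\sD}(t)\ge\mu_{\sD}(t)\ge t/192$.

\smallskip
We check by induction that each $X_n$ is strictly convex. Let $x=(y,q)$ and $h=(v,w)$ in $X_n$ satisfy $\norm{x\pm h}=\norm{x}$. The square of the norm in \eqref{eq:A1} is the sum of the convex functions $A^2$ and $\eta_n^2\norm{q}^2$, so each of them satisfies the midpoint inequality with equality. For the second one this gives $w=0$, since $\ell_{s_n}(I_n)$ is strictly convex. For the first one it gives $A(x\pm h)=A(x)$. If $\lambda$ attains the supremum defining $A(x)$, it follows that $\norm{y-T(\lambda q)\pm v}\le\norm{y-T(\lambda q)}$. Strict convexity of $X_{n-1}$ now yields $v=0$.

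By compactness, we may therefore require $\vep_n$ to be so small that
\begin{equation}\label{eq:uc}
 a,b\in S_{X_n}\ \text{ and }\ \norm{a+b}\ge2-8\vep_n\quad\Longrightarrow\quad\norm{a-b}\le1/n.
\end{equation}
With this choice, strict convexity passes to the completion. Indeed, let $x,y\in S_{\sD}$ satisfy $\norm{x+y}=2$. Take unit vectors $x_n,y_n\in X_\infty$ within $\vep_n$ of $x,y$, and let $a_n,b_n\in X_n$ be the first components of $\Theta_nx_n,\Theta_ny_n$. For every $e\in B_{X_n}$, \eqref{eq:Theta} gives $\norm{a_n-e}\le\norm{x_n-e}+2\vep_n$. Thus $a_n\to x$, and likewise $b_n\to y$. Since $\Theta_n$ is $\vep_n$-tight, and in particular odd,
\[
 \norm{\Theta_nx_n+\Theta_ny_n}\ge2-4\vep_n\ge\norm{\Theta_nx_n}+\norm{\Theta_ny_n}-4\vep_n.
\]
As $V_n$ is an $\ell_1$-sum, this implies $\norm{a_n+b_n}\ge\norm{a_n}+\norm{b_n}-4\vep_n$. For large $n$, both $a_n$ and $b_n$ have norm at least $\frac12$, and their normalizations $\hat a_n,\hat b_n$ then satisfy
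\[
 \norm{a_n+b_n}\le\tfrac12\norm{\hat a_n+\hat b_n}+(\norm{a_n}-\tfrac12)+(\norm{b_n}-\tfrac12).
\]
Hence $\norm{\hat a_n+\hat b_n}\ge2-8\vep_n$. By \eqref{eq:uc}, $\norm{\hat a_n-\hat b_n}\le1/n$, and so $x=y$.

\smallskip
Finally, suppose that $x\in S_{\sD}$ and $\norm{x\pm h_k}\to1$. Then $(h_k)$ is bounded and $\Delta(x,h_k)\to0$. Since $\mu_{\sD}>0$, the sequence has no separated subsequence, so it is relatively compact. Each of its cluster points $h$ satisfies $\norm{x\pm h}=1$, and hence $h=0$ by strict convexity. Thus $h_k\to0$, and $\sD$ is MLUR.
\end{proof}

A linear modulus, as in \cite{Baudier} and Theorem \ref{thm:mlur}, cannot occur in an infinite-dimensional reflexive space $X$. Such a space is Asplund, so its norm is Fr\'echet differentiable at some unit vector, and restricting to the kernel of the derivative gives $\tilde\delta_X(t)=o(t)$. The range $p>1$ in Corollary \ref{cor}(b) is therefore optimal.

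\end{document}
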